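\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Ci}{C^\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dgMan}{\mathsf{dgMan}}
\newcommand{\DMfd}{\mathsf{DMfd}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
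\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Derived Manifolds by Attaching Cells to Dg-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi proved that inverting the weak equivalences between differential
graded manifolds produces the $\infty$-category of derived manifolds. We give
a short proof. By attaching cells, we model every map from a derived manifold
to a dg-manifold by a submersion of dg-manifolds. We then show that this
lifting property forces the comparison functor to be a localization. The
argument needs neither derived $\Ci$-schemes nor the category of fibrant
objects structure on dg-manifolds. We also prove directly that the weak
equivalences of Behrend, Liao and Xu are the quasi-isomorphisms.
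\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

A differential graded manifold (dg-manifold) consists of a manifold, finitely
many vector bundles over it, and a differential on the graded algebra which
they generate. A derived manifold is an object of an $\infty$-category
specified by a universal property. Carchedi \cite{Car} showed that the first
notion models the second. In this paper we derive his theorem from one
construction: starting from the functions on a dg-manifold, one can reach any
finitely presented algebra under it by adjoining smooth variables, shrinking
the underlying manifold, and attaching finitely many vector bundles of cells.
This construction accounts for both the objects and the mapping spaces. No
mapping space has to be computed, and no homotopy idempotent has to be made
strict.

\section*{Organization and main results}

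Section \ref{sec:history} relates the argument to earlier work. Part
\ref{part:background} fixes the definitions and states the results we quote.
The proofs are in Part \ref{part:new}.

In Section \ref{sec:geom} we show that pullbacks along submersions are derived
pullbacks. We use this to compare the two notions of weak equivalence.

\begin{theorem*}[Theorem \ref{thm:weq}]
A morphism of dg-manifolds is a weak equivalence if and only if it induces a
quasi-isomorphism on algebras of functions.
\end{theorem*}

Section \ref{sec:cells} carries out the cell construction.

\begin{theorem*}[Theorem \ref{thm:lift}]
Let $\N$ be a dg-manifold and $B$ a homotopically finitely presented
dg-$\Ci$-algebra. Every morphism $\Ci(\N)\to B$ in the $\infty$-category of
dg-$\Ci$-algebras is equivalent to $p^*\colon\Ci(\N)\to\Ci(\M)$ for some
submersion $p\colon\M\to\N$.
\end{theorem*}

In Section \ref{sec:eq} we prove a general criterion for a functor to be a
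localization (Theorem \ref{thm:crit}), and Carchedi's theorem follows.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $W$ be the class of weak equivalences of dg-manifolds. Taking smooth
functions induces an equivalence of $\infty$-categories
$$\dgMan[W^{-1}]\xrightarrow{\ \sim\ }\DMfd.$$
\end{theorem*}

\section*{Conventions and notation}

\begin{itemize}
\item Grading is cohomological. Localizations are $\infty$-categorical, and
$\Spc$ is the $\infty$-category of spaces. We write $|\sC|$ for the
classifying space of $\sC$. A space is $(-1)$-connected if it is nonempty.
\item Manifolds are Hausdorff and second countable. Dimensions of manifolds
and ranks of vector bundles are locally constant and bounded. (One cannot
require them to be constant: the disjoint union of a point and a line is a
retract of two lines, hence a derived manifold.)
\item Dg-manifolds are written $\M,\N,\cZ$, and their underlying manifolds
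$M,N,Z$.
\end{itemize}

\section{A short history of the comparison}\label{sec:history}

\subsection{Literature review}
Derived manifolds were introduced by Spivak \cite{Spi}. Carchedi and Steffens
\cite{CS} characterized them by a universal property and identified them with
finitely presented simplicial $\Ci$-rings. By work of Carchedi--Roytenberg
\cite{CR} and Nuiten \cite{Nui}, one may use dg-$\Ci$-algebras instead. We
take this identification as our starting point, as does \cite{Car}.

Behrend, Liao and Xu \cite{BLX1} used path spaces and homotopy transfer to
make dg-manifolds into a category of fibrant objects. Their conjecture that
the weak equivalences are the quasi-isomorphisms was proved by Carchedi
\cite{Car} and by Taroyan \cite{Tar}, who also compared the associated
categories of stacks. A proof of one implication by homotopy transfer is in
\cite{BLX2}, and a related inverse function theorem is in \cite{AT}.

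The proof of the main theorem in \cite{Car} builds on \cite{BLX1}. It computes
the derived $\Ci$-spectrum of a dg-manifold and uses it, together with a
normal form for cohomological vector fields, to control weak equivalences and
pullbacks. Full faithfulness is obtained by writing dg-manifolds as iterated
derived zero loci and computing mapping spaces through cocycle categories.
Essential surjectivity is a separate argument, which rectifies homotopy
idempotents. We use none of these steps, and we take only definitions from
\cite{BLX1}.

\subsection{Sources of the present argument}
Our cell construction adapts Wall's treatment of finitely dominated complexes
\cite{Wall}, with the cotangent complex in the role of the cellular chains. The
analogous use of the cotangent complex in derived algebra is well known; see
\cite[Theorem 7.4.3.18]{HA}. Wall's obstruction disappears here because
projective modules on the classical locus extend to vector bundles nearby.
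Steffens \cite{Ste} already states that allowing nontrivial manifolds and
bundles removes the need for retracts. Theorem \ref{thm:lift} is a relative
form of that statement.

Theorem \ref{thm:crit} is modeled on Cisinski's approximation theorem
\cite[Theorem 7.6.15]{Cis}, but it assumes no factorization axiom. This is why
we can do without path spaces. Recognizing a localization from contractible
categories of resolutions is a familiar method; compare \cite{Hin} and
\cite[Proposition 5.0.6]{AS}. So is proving contractibility by induction on
connectivity. Finally, our proof of Theorem \ref{thm:weq} shares with
\cite{Car,BLX2,AT} the idea of locally removing contractible pairs of
coordinates.

\part{Background}\label{part:background}

\section{A review of dg-manifolds}\label{sec:dg}

\begin{definition}
A \textbf{dg-manifold} $\M$ is a manifold $M$, its \textbf{core}, with a sheaf
of commutative dg-$\R$-algebras. As a sheaf of graded algebras, this is
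required to be isomorphic to the sections of $\Sym(E_1\oplus\dots\oplus E_m)$,
where $E_k$ is a vector bundle on $M$ placed in degree $-k$. Morphisms are
morphisms of dg-ringed spaces over $\R$. We write $\dgMan$ for the resulting
category, $\Ci(\M)$ for the algebra of global sections, and $\M|_U$ for the
restriction to an open set $U\subseteq M$.
\end{definition}

By the graded Batchelor theorem, this agrees with the definition by charts in
\cite{Car}. Dualizing the $E_k$ gives the $L_\infty$-bundles of \cite{BLX1}.
The differential is $\Ci(M)$-linear for degree reasons. Every map from $\M$ to
a manifold factors uniquely through the projection $\M\to M$, so limits of
manifolds remain limits in $\dgMan$.

For $x\in M$, let $\fm_x\subset\Ci(\M)$ be the kernel of evaluation at $x$,
and put
$$T^*_x\M=\fm_x/\fm_x^2\cong T^*_xM\oplus E_{1,x}\oplus\dots\oplus E_{m,x}.$$
The point $x$ is \textbf{classical} if all exact functions of degree $0$
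vanish at $x$. The classical points form a closed set $\pi_0\M\subseteq M$,
which is the set of $\R$-points of $H^0\Ci(\M)$. At a classical point,
$T_x^*\M$ is a complex, dual to the tangent complex of \cite{BLX1}. A morphism
$f\colon\M\to\N$ induces maps $T^*_xf\colon T^*_{f(x)}\N\to T_x^*\M$.

\begin{definition}
A morphism $f\colon \M\to\N$ is
\begin{itemize}
\item a \textbf{submersion} (a fibration in \cite{BLX1}) if $T^*_xf$ is
injective for all $x\in M$;
\item a \textbf{weak equivalence} if it is bijective on classical points and
$T_x^*f$ is a quasi-isomorphism for all $x\in\pi_0\M$;
\item a \textbf{quasi-isomorphism} if $f^*\colon\Ci(\N)\to\Ci(\M)$ is one.
\end{itemize}
\end{definition}

The inverse function theorem has the following standard graded form. If
$T_x^*f$ is bijective, then $f$ is an isomorphism between neighborhoods of $x$
and $f(x)$. If it is injective, then $f$ is a submersion near $x$. If it is
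surjective, then $f^*$ is surjective on germs at $x$. These follow from the
ordinary statements for the cores, by induction on the degree of the
generators.

\section{\texorpdfstring{$\Ci$}{C-infinity}-algebras}\label{sec:alg}

\subsection{Differential graded $\Ci$-algebras}
By an \textbf{algebra} we mean a dg-$\Ci$-algebra: a non-positively graded
commutative dg-$\R$-algebra $A$ with a compatible $\Ci$-ring structure on
$A^0$. Algebras form a model category, transferred from non-positively graded
complexes \cite[Theorem 6.5]{CR}. Its weak equivalences are the
quasi-isomorphisms, and its fibrations are the maps surjective in negative
degrees. Let $\sA$ be the associated $\infty$-category. Filtered colimits of
algebras are computed on underlying complexes, so they are also colimits in
$\sA$.

For $k\ge1$, let $S_k$ be the free algebra on a cocycle of degree $1-k$, and
$D_k$ the free algebra on an element $\xi$ of degree $-k$. In particular
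$S_1=\Ci(\R)$. Each $S_k$ is cofibrant, the map $S_k\to D_k$ classifying
$d\xi$ is a cofibration, and $\R\to D_k$ is a trivial cofibration.

An algebra is \textbf{homotopically finitely presented} if it is a compact
object of $\sA$. These objects form a full subcategory $\sA^{\fp}$, closed
under finite colimits and retracts. It contains $D_k\simeq\R$, and it contains
$S_k$ because $\pi_i\Map(S_k,A)=H^{1-k-i}A$.

\subsection{Derived manifolds}
The $\infty$-category $\DMfd$ is the universal idempotent complete
$\infty$-category with finite limits that receives a functor from manifolds
preserving transverse pullbacks and the terminal object. We use it only
through the following theorem, which is
\cite[Theorems 4.51 and 5.3]{CS} combined with the Dold--Kan equivalence
\cite[Corollary 2.2.10]{Nui}.

\begin{theorem}\label{thm:CS}
The functor $M\mapsto\Ci(M)$ sends manifolds into $\sA^{\fp}$ and transverse
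pullbacks to pushouts. The induced functor $\DMfd\to(\sA^{\fp})^{\op}$ is an
equivalence.\footnote{Our convention on dimensions is harmless here. We only
pull back along submersions. Multiplying components by Euclidean spaces
exhibits any manifold, and any such pullback square, as a retract of one
involving only equidimensional manifolds.}
\end{theorem}

\subsection{Cell extensions}

\begin{definition}
A \textbf{cell extension} of an algebra $A$ is a homomorphism $A\to A[P]$,
where $P=\bigoplus_{k\ge1}P_k$, each $P_k$ is a projective $A^0$-module placed
in degree $-k$, and $A[P]$ is the graded algebra $A\otimes_{A^0}\Sym_{A^0}P$
with some differential extending that of $A$. It is \textbf{finite} if $P$ is
finitely generated, and \textbf{free} if each $P_k$ is free.
\end{definition}

Since $A[P]^0=A^0$, the pushout of $A\to A[P]$ along $A\to A'$ is the ordinary
tensor product $A'\otimes_AA[P]$, which is a cell extension of $A'$.

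Smooth maps are the same as homomorphisms of rings of smooth functions, and
vector bundles are the same as finitely generated projective modules
\cite{Nes}. Hence $\Ci$ embeds $\dgMan^{\op}$ fully faithfully in the category
of algebras, with essential image the finite cell extensions of the rings
$\Ci(M)$. In particular, every finite cell extension of $\Ci(\N)$ comes from a
submersion $\M\to\N$ which is the identity on cores.

\subsection{The algebraic cotangent complex}
For a morphism $A\to B$ in $\sA$, let $L_{B/A}$ be the usual cotangent complex
of the underlying commutative dg-$\R$-algebras \cite[\S7.3]{HA}. The
$\Ci$-structure plays no role in it. It is functorial on $\sA_{A/}$, and for
$A\to A'\to B$ there is an exact triangle
$L_{A'/A}\otimes_{A'}B\to L_{B/A}\to L_{B/A'}$. For a cell extension it is
computed by K\"ahler differentials. Thus, for a homomorphism $A[P]\to R$ to a
ring in degree $0$,
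\begin{equation}\label{eq:cot}
L_{A[P]/A}\otimes_{A[P]}R\simeq P\otimes_{A^0}R,
\end{equation}
with differential the linear part of $d$. Tensor products of cotangent
complexes are derived. We abbreviate
$$K(B/A)=L_{B/A}\otimes_BH^0B.$$

A complex of modules is \textbf{perfect} if it is quasi-isomorphic to a
bounded complex of finitely generated projective modules. Perfect complexes
are closed under cones and retracts in the derived category
\cite[More on Algebra, Perfect complexes]{Stacks}.

\part{New Results}\label{part:new}

\section{Differential graded geometry}\label{sec:geom}

\subsection{Derived fibered products}

\begin{lemma}\label{lem:flat}
Let $A\to A[P]$ be a cell extension.
\begin{enumerate}
\item The functor $(-)\otimes_AA[P]$ preserves quasi-isomorphisms of
dg-$A$-modules.
\item If the extension is finite, then every pushout along it is a pushout in
$\sA$, and $A[P]$ is compact whenever $A$ is.
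\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $A[P]$ by the $A$-submodules generated by the elements of $\Sym P$
of degree at least $-n$. These are subcomplexes. For a dg-module $J$, the
induced exhaustive filtration of $J\otimes_AA[P]$ has quotients
$J\otimes_{A^0}(\Sym P)^{-n}$, and $(\Sym P)^{-n}$ is projective.

(2) First let $A[P]=A[\xi]$ have one free generator, so that it is the pushout
of $S_k\to D_k$ along some $S_k\to A$. Factor the latter map as a cofibration
$S_k\to\tilde A$ followed by a quasi-isomorphism. The homotopy pushout is
$\tilde A[\xi]$, and $\tilde A[\xi]\to A[\xi]$ is a quasi-isomorphism by (1).
So $A[\xi]$ is the pushout of $A\leftarrow S_k\to D_k$ in $\sA$. This gives
compactness. It holds equally for any algebra $A'$ under $A$, so the pasting
law gives the claim about pushouts.

Both claims pass to composites and to retracts under $A$. A finite cell
extension is a finite composite of ones with $P$ in a single degree. Each of
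those is a retract of a finite free extension $A[P\oplus P']$ with $dP'=0$,
which is obtained by adjoining generators one at a time.
\end{proof}

\begin{definition}
Let $F\colon\sC\to\sD$ be a functor. A morphism $p$ of $\sC$ is
\textbf{$F$-admissible} if its pullback along every morphism exists and is
preserved by $F$.
\end{definition}

By the pasting law, admissible morphisms are closed under composition and base
change.

\begin{proposition}\label{prop:sub}
Taking functions defines a functor $\Ci\colon\dgMan\to(\sA^{\fp})^{\op}$, and
every submersion is admissible for it. In particular, the base change of a
quasi-isomorphism along a submersion is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Each $\Ci(\M)$ is compact by Theorem \ref{thm:CS} and Lemma \ref{lem:flat}(2).
By the same lemma, the maps dual to finite cell extensions are admissible.
These include the projections $\cZ\to Z$.

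Next let $M\to N$ be a submersion of manifolds. Any map $\cZ\to N$ factors as
$\cZ\to Z\to N$. The pullback $Z\times_NM$ is preserved by Theorem
\ref{thm:CS}. Its further pullback along $\cZ\to Z$ exists and is preserved
because $\cZ\to Z$ is admissible. So $M\to N$ is admissible.

A general submersion factors as $\M\to\N\times_NM\to\N$. The second map is a
base change of $M\to N$. The first is dual to a finite cell extension: the
generating bundles of $\N$, pulled back to $M$, inject into those of $\M$, and
complementary subbundles freely generate $\Ci(\M)$ over $\Ci(\N\times_NM)$.
\end{proof}

\subsection{Neighborhoods of the classical locus}

\begin{lemma}\label{lem:shrink}
If $U\subseteq M$ is an open set containing $\pi_0\M$, then $\M|_U\to\M$ is a
quasi-isomorphism. In particular, $\Ci(\M)$ is acyclic if $\pi_0\M$ is empty.
\end{lemma}

\begin{proof}
Near a non-classical point, some exact function is invertible, so $1$ is
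exact. A partition of unity gives $\theta$ on $M\setminus\pi_0\M$ with
$d\theta=1$. Choose $\rho\in\Ci(M)$ supported in $U$ and equal to $1$ near
$\pi_0\M$. Then $\eta=(1-\rho)\theta$ extends by zero to $M$, and
$d\eta=1-\rho$. Multiplying by $\rho$ and extending by zero is a chain map
$\Ci(\M|_U)\to\Ci(\M)$. Both of its composites with restriction are
multiplication by $\rho$, and multiplication by $\eta$ is a homotopy between
this and the identity.
\end{proof}

The next lemma is the classical device for lifting approximate idempotents.

\begin{lemma}\label{lem:proj}
Let $Q$ be a finitely generated projective module over $R=H^0\Ci(\M)$. There
are an open set $U\supseteq\pi_0\M$ and a finitely generated projective
$\Ci(U)$-module $E$ with $E\otimes_{\Ci(U)}R\cong Q$. Here $R$ is identified
with $H^0\Ci(\M|_U)$ by Lemma \ref{lem:shrink}.
\end{lemma}

\begin{proof}
Write $Q$ as the $(+1)$-eigenmodule of an involution in $\Mat_n(R)$, and lift
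the involution to $s\in\Mat_n(\Ci(M))$. The matrix $u=s^2-1$ maps to zero in
$\Mat_n(R)$, so it vanishes on $\pi_0\M$. Let $U$ be the open set where $u$
has operator norm less than $1$. On $U$, the binomial series defines a smooth
matrix $(1+u)^{-1/2}=1+u\,g(u)$ commuting with $s$, where $g$ is a power
series with radius of convergence $1$. Then $s(1+u)^{-1/2}$ is an involution
with the same image in $\Mat_n(R)$ as $s$. Let $E$ be its $(+1)$-eigenmodule.
\end{proof}

\subsection{Weak equivalences}
Call a dg-manifold a \textbf{disk} if it is a finite product of dg-manifolds
with function algebras $D_k$. A map to a disk $\bD$ is a tuple of homogeneous
functions of negative degree. A disk has one classical point $0$, and
$T_0^*\bD$ is acyclic, with basis the classes of the generators $\xi_i$ and
their differentials. The maps $0\to\bD$ and $\N\times\bD\to\N$ are weak
equivalences. By Proposition \ref{prop:sub}, they are also quasi-isomorphisms.

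\begin{theorem}\label{thm:weq}
A morphism $f\colon\M\to\N$ is a weak equivalence if and only if it is a
quasi-isomorphism.
\end{theorem}

\begin{proof}
\emph{Suppose that $f$ is a weak equivalence.} Finitely many homogeneous
functions of negative degree generate $\Ci(\M)$ over $\Ci(M)$. They define a
map $g\colon\M\to\bD$ to a disk, and we may replace $f$ by
$(f,g)\colon\M\to\N\times\bD$. Now, at each classical point $x$, the
quasi-isomorphism $T_x^*f$ is surjective in negative degrees, and therefore in
degree $0$ too.

Fix such an $x$ and put $y=f(x)$. The kernel of $T_x^*f$ is acyclic, so it has
a basis $\bar\xi_1,d\bar\xi_1,\dots,\bar\xi_r,d\bar\xi_r$ with each
$\bar\xi_i$ of negative degree. On germs, $f^*$ is surjective, so it maps
$\fm_y^2$ onto $\fm_x^2$. We can therefore represent $\bar\xi_i$ by a function
$\xi_i$ near $y$ such that $f^*\xi_i=0$ near $x$. For small open sets
$U\ni y$ and $x\in V\subseteq f^{-1}U$, the $\xi_i$ define a submersion
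$h\colon\N|_U\to\bD'$ to a disk, and $f$ restricts to a map
$\M|_V\to h^{-1}(0)$. This map is bijective on $T^*$ at $x$, so after
shrinking $U$ and $V$ it is an isomorphism. Thus $\M|_V\to\N|_U$ is the base
change of $0\to\bD'$ along $h$, and it is a quasi-isomorphism by Proposition
\ref{prop:sub}.

In particular, $\M|_V\to\N|_U$ is surjective on classical points. As $f$ is
injective on classical points, $V$ contains all those lying in $f^{-1}U$. By
Lemma \ref{lem:shrink}, the complex
$$C(U)=\cone\bigl(\Ci(\N|_U)\to\Ci(\M|_{f^{-1}U})\bigr)$$
is acyclic. The same lemma shows that $C(N\setminus\pi_0\N)$ is acyclic. Since
$f$ is surjective on classical points, $N$ is covered by open sets $U_i$ with
$C(U_i)$ acyclic. Now $C$ is a complex of sheaves of modules over the smooth
functions on $N$. Let $(\rho_i)$ be a partition of unity subordinate to the
cover. If $z\in C(N)$ is a cocycle and $z|_{U_i}=dw_i$, then
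$z=d\sum_i\rho_iw_i$. So $C(N)$ is acyclic.

\emph{Suppose that $f$ is a quasi-isomorphism.} It is an isomorphism on $H^0$,
hence bijective on classical points. For an algebra $A$ with an augmentation
$A\to\R$ of kernel $\fm$, put $T^*A=\fm/\fm^2$. By Hadamard's lemma, $T^*$ is
left adjoint to the functor sending a non-positively graded complex $J$ to the
square-zero extension $\R\oplus J$. That functor preserves fibrations and
quasi-isomorphisms. So $T^*$ has a left derived functor $\mathbf{L}T^*$, which
preserves quasi-isomorphisms and homotopy pushouts. It suffices to show that
$\mathbf{L}T^*A\to T^*A$ is a quasi-isomorphism when $A$ is the algebra of
functions on a dg-manifold $\cZ$, augmented at a classical point.

Choose a neighborhood $U\cong\R^n$ of that point and put $A_U=\Ci(\cZ|_U)$.
This is a free cell extension of $\Ci(\R^n)$, hence cofibrant. So
$\mathbf{L}T^*A_U\simeq T^*A_U\cong T^*A$. Since
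$\cZ|_U\times_{\cZ}\cZ|_U=\cZ|_U$, Proposition \ref{prop:sub} shows that $A_U$
is the homotopy pushout of $A_U\leftarrow A\to A_U$. Parallel arrows in a
homotopy pushout of complexes have equivalent cones. Hence the cone of
$\mathbf{L}T^*A\to\mathbf{L}T^*A_U$ is equivalent to the cone of an identity
map, which is acyclic.
\end{proof}

\section{Attaching cells}\label{sec:cells}

We begin with two standard lemmas, the analogues of cellular approximation and
of the Hurewicz theorem. In both, $A$ is an algebra, $\varphi\colon A\to B$ is
a morphism in $\sA$, and $k\ge1$.

\begin{lemma}\label{lem:model}
If $H^{-j}(\cone\varphi)=0$ for $j<k$, then $B$ is equivalent under $A$ to a
free cell extension $A[P]$ with $P_j=0$ for $j<k$. For $k=1$, the hypothesis
says that $H^0\varphi$ is surjective.
\end{lemma}

\begin{proof}
Choose a cofibrant replacement $\tilde A\to A$ and represent $\varphi$ by a
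homomorphism $\tilde A\to B$. For $j=k,k+1,\dots$ in turn, enlarge the source
as follows. Take all pairs $(a,b)$ where $a$ is a cocycle of degree $1-j$ in
the current source and $b\in B^{-j}$ bounds its image. For each, adjoin a
generator $\xi$ of degree $-j$ with $d\xi=a$, and send $\xi$ to $b$. These
pairs are, up to sign, the cocycles of degree $-j$ in the cone. So this step
kills $H^{-j}$ of the cone, and it leaves the cone unchanged in degrees at
least $-j$. The union maps to $B$ by a quasi-isomorphism
$\tilde A[\tilde P]\to B$. By Lemma \ref{lem:flat}(1), the map
$\tilde A[\tilde P]\to A\otimes_{\tilde A}\tilde A[\tilde P]=:A[P]$ is a
quasi-isomorphism as well.
\end{proof}

\begin{lemma}\label{lem:hur}
If $H^0\varphi$ is an isomorphism and $H^{-j}K(B/A)=0$ for $j<k$, then
$H^{-j}(\cone\varphi)=0$ for $j<k$.
\end{lemma}

\begin{proof}
Write $R=H^0B=A^0/I$, where $I=dA^{-1}$. We use induction on $j$, the case
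$j\le0$ being clear. By the inductive hypothesis and Lemma \ref{lem:model}, we
may take $B=A[P]$ with $P_i=0$ for $i<j$. The cone is quasi-isomorphic to the
quotient complex $A[P]/A$. This vanishes above degree $-j$ and equals $P_j$ in
degree $-j$. In degree $-j-1$ it is $P_{j+1}\oplus A^{-1}P_j$, plus
$\Lambda^2P_1$ if $j=1$. The differential maps $A^{-1}P_j$ onto $IP_j$. It
maps $\Lambda^2P_1$ into $IP_1$, because $dP_1\subseteq A^0$ vanishes in
$H^0B$ and so lies in $I$. Using \eqref{eq:cot}, we get
$$H^{-j}(\cone\varphi)
\cong\coker\bigl(P_{j+1}\otimes_{A^0}R\to P_j\otimes_{A^0}R\bigr)
\cong H^{-j}K(B/A)=0.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:lift}
Let $\N$ be a dg-manifold and $\varphi\colon\Ci(\N)\to B$ a morphism in $\sA$
with $B$ compact. There is a submersion $\M\to\N$ such that $\Ci(\M)\simeq B$
under $\Ci(\N)$.
\end{theorem}

\begin{proof}
Submersions compose. So we may replace $\N$ by $\N'$ whenever we have a
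submersion $\N'\to\N$ and a factorization of $\varphi$ through $\Ci(\N')$. We
do this finitely many times, until $\varphi$ is an equivalence. Throughout,
$A$ denotes the current $\Ci(\N)$, and $R=H^0B$.

\smallskip
\emph{Step 1: making $H^0\varphi$ surjective.} The ring $R$ is the filtered
union of its finitely generated $\Ci$-subrings. By compactness, $B\to R$
factors through one of them, so $R$ is finitely generated. Lifting generators
gives a map $\Ci(\R^n)\to B$ which is surjective on $H^0$. By Proposition
\ref{prop:sub}, $\Ci(\N\times\R^n)$ is the coproduct of $A$ and $\Ci(\R^n)$ in
$\sA$. Replace $\N$ by $\N\times\R^n$.

\smallskip
\emph{Step 2: making $H^0\varphi$ bijective and $K(B/A)$ perfect.} By Lemma
\ref{lem:model}, we may take $B$ to be a free cell extension $A[P]$. The
differential of a generator involves only finitely many generators, all of
higher degree. So $B$ is the filtered union of the finite cell extensions
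$A[P']\subseteq B$ spanned by subsets of the generators. Mapping spaces out of
$B$ in $\sA_{A/}$ are fibers of $\Map(B,-)\to\Map(A,-)$. As $A$ and $B$ are
both compact, $B$ is compact in $\sA_{A/}$. Hence one of the inclusions
$A'=A[P']\to B$ has a section $\sigma$ in $\sA_{A/}$.

The map $H^0\sigma$ is split injective. It is also surjective, since the
surjection $H^0A\to H^0A'$ factors through it. So $H^0A'\cong R$. Moreover,
$\sigma$ makes $K(B/A)$ a retract of
$L_{A'/A}\otimes_{A'}R\simeq P'\otimes_{A^0}R$, so $K(B/A)$ is perfect. By the
exact triangle
\begin{equation}\label{eq:tri}
L_{A'/A}\otimes_{A'}R\longrightarrow K(B/A)\longrightarrow K(B/A'),
\end{equation}
$K(B/A')$ is perfect too. Replace $A$ by $A'$.

\smallskip
\emph{Step 3: choosing the bundles.} By Lemma \ref{lem:model} and
\eqref{eq:cot}, the perfect complex $K(B/A)$ has cohomology only in negative
degrees. Since surjections onto projective modules split, it is represented by
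a complex
$$Q_m\to\dots\to Q_2\to Q_1$$
of finitely generated projective $R$-modules, with $Q_j$ in degree $-j$.
Restrict $\N$ to a neighborhood of $\pi_0\N$ on which Lemma \ref{lem:proj}
applies to all the $Q_j$. By Lemma \ref{lem:shrink}, this changes $A$ only by
a quasi-isomorphism. Now $Q_j\cong E_j\otimes_{A^0}R$ for finitely generated
projective $A^0$-modules $E_j$. The ring $A^0$ will not change again.

\smallskip
\emph{Step 4: attaching the bundles.} Suppose that $1\le k\le m$, that
$H^0\varphi$ is an isomorphism, and that $K(B/A)$ is represented by
$Q_{\ge k}=(Q_m\to\dots\to Q_k)$. This holds for $k=1$, and we show how to
pass from $k$ to $k+1$.

By Lemmas \ref{lem:hur} and \ref{lem:model}, we may take $B=A[P]$ with $P_j=0$
for $j<k$. Choose a quasi-isomorphism $Q_{\ge k}\to P\otimes_{A^0}R$, and lift
its component in degree $-k$ to an $A^0$-linear map $\alpha\colon E_k\to P_k$.
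For degree reasons, $d\alpha(e)$ is a cocycle of $A$ for all $e\in E_k$. Let
$A'=A[E_k]$ be the finite cell extension with $E_k$ in degree $-k$ and
$de=d\alpha(e)$. Then $\alpha$ extends to a homomorphism $A'\to B$ under $A$.
It is an isomorphism on $H^0$, because $H^0A\to H^0A'$ is surjective. For this
$A'$, the first map in \eqref{eq:tri} is the inclusion of the top term $Q_k$
into $Q_{\ge k}$. Hence $K(B/A')\simeq Q_{\ge k+1}$. Replace $A$ by $A'$.

After $m$ repetitions $K(B/A)\simeq0$, and $\varphi$ is an equivalence by
Lemma \ref{lem:hur}.
\end{proof}

\section{The equivalence of \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:eq}

\subsection{A criterion for localizations}

\begin{theorem}\label{thm:crit}
Let $F\colon\sC\to\sD$ be a functor between essentially small
$\infty$-categories, and let $W$ be the class of morphisms that it inverts.
Assume that
\begin{enumerate}
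\item $\sC$ has a terminal object $*$, and $F$ preserves it;
\item for each $y\in\sC$, every morphism $d\to Fy$ is equivalent over $Fy$ to
the image of an $F$-admissible morphism $x\to y$.
\end{enumerate}
Then the induced functor $\bar F\colon\sC[W^{-1}]\to\sD$ is an equivalence.
\end{theorem}

\begin{proof}
Fix $d\in\sD$. Let $\sE=\sC\times_{\sD}\sD_{d/}$ be the $\infty$-category of
objects $y\in\sC$ equipped with a map $d\to Fy$. Limits in $\sC$ which $F$
preserves lift to limits in $\sE$. Let $\sR\subseteq\sE$ be the full
subcategory on which the map from $d$ is an equivalence. For $y\in\sE$, put
$\sR(y)=\sR\times_{\sE}\sE_{/y}$.

\emph{We claim that every $|\sR(y)|$ is contractible.} We show by induction on
$n\ge-1$ that all these spaces are $n$-connected. By (2), $\sR(y)$ contains an
object $x_0\to y$ lying over an admissible morphism. This settles $n=-1$.

Assume the statement for $n$, and let $j\colon\sR(x_0)\to\sR(y)$ be
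composition with $x_0\to y$. For an object $x\to y$ of $\sR(y)$, the comma
category $j/x$ consists of objects of $\sR$ with maps to $x_0$ and to $x$ that
agree over $y$. By admissibility, the pullback $x_0\times_yx$ exists in $\sE$,
and so
$$j/x\simeq\sR(x_0\times_yx).$$
Thus $|j/x|$ is $n$-connected. The left Kan extension along $j$ of the
constant functor at a point is $x\mapsto|j/x|$. Therefore $|j|$ is the
colimit, over $x\in\sR(y)$, of the maps $|j/x|\to\mathrm{pt}$. Maps of spaces
with $n$-connected fibers are closed under colimits, being the left class of a
factorization system \cite[\S5.2.8]{HTT}. So $|j|$ has $n$-connected fibers.
Its source is contractible, because $\sR(x_0)$ has a terminal object. Hence
$|\sR(y)|$ is $(n+1)$-connected. This proves the claim.

By the claim and Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT}, restriction
from $\sE$ to $\sR$ does not change limits. Also, $\sR\simeq\sR(*)$ is weakly
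contractible. Let $G\colon\sC\to\Spc$ invert $W$, and let $F_*G$ be its right
Kan extension along $F$. All morphisms of $\sR$ lie over $W$, so for every
$x\in\sR$,
$$(F_*G)(d)=\lim_{\sE}G\xrightarrow{\ \sim\ }\lim_{\sR}G
\xrightarrow{\ \sim\ }G(x).$$
Taking $d=Fx$ shows that the counit $F^*F_*G\to G$ is an equivalence. Thus
$$\bar F^*\colon\Fun(\sD,\Spc)\longrightarrow\Fun(\sC[W^{-1}],\Spc)$$
has a fully faithful right adjoint. By (2) with $y=*$, the functor $F$ is
essentially surjective. So $\bar F^*$ is conservative, and hence an
equivalence. Its left adjoint is then an equivalence as well, and restricts to
$\bar F^{\op}$ on corepresentable functors. So $\bar F$ is fully faithful.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $W$ be the class of weak equivalences of dg-manifolds, or equivalently the
class of quasi-isomorphisms. The functor $\Ci$ induces an equivalence
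$$\dgMan[W^{-1}]\xrightarrow{\ \sim\ }(\sA^{\fp})^{\op}\simeq\DMfd.$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:crit} to $\Ci\colon\dgMan\to(\sA^{\fp})^{\op}$. It
sends the point to the initial algebra $\R$, which gives (1). Theorem
\ref{thm:lift} and Proposition \ref{prop:sub} give (2). The morphisms that it
inverts are the quasi-isomorphisms, which are the weak equivalences by Theorem
\ref{thm:weq}. The last identification is Theorem \ref{thm:CS}.
\end{proof}

\begin{corollary}
A dg-$\Ci$-algebra is homotopically finitely presented exactly when it is
quasi-isomorphic to $\Ci(\M)$ for some dg-manifold $\M$.\qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AS} F.~Abell\'an Garc\'ia and W.~H.~Stern,
\emph{Theorem A for marked 2-categories}, arXiv:2002.12817.

\bibitem{AT} L.~Amorim and J.~Tu,
\emph{The inverse function theorem for curved $L$-infinity spaces},
arXiv:2008.01747.

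\bibitem{BLX1} K.~Behrend, H.-Y.~Liao and P.~Xu,
\emph{Differential graded manifolds of finite positive amplitude},
arXiv:2307.10242. Earlier version: \emph{Derived differentiable manifolds},
arXiv:2006.01376.

\bibitem{BLX2} K.~Behrend, H.-Y.~Liao and P.~Xu,
\emph{On the structure of \'etale fibrations of $L_\infty$-bundles},
arXiv:2307.08179.

\bibitem{Car} D.~Carchedi,
\emph{Derived manifolds as differential graded manifolds}, arXiv:2303.11140.

\bibitem{CR} D.~Carchedi and D.~Roytenberg,
\emph{Homological algebra for superalgebras of differentiable functions},
arXiv:1212.3745.

\bibitem{CS} D.~Carchedi and P.~Steffens,
\emph{On the universal property of derived manifolds}, arXiv:1905.06195.

\bibitem{Cis} D.-C.~Cisinski,
\emph{Higher Categories and Homotopical Algebra},
Cambridge University Press, 2019.

\bibitem{Hin} V.~Hinich,
\emph{Dwyer--Kan localization revisited}, arXiv:1311.4128.

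\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory},
Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Nes} J.~Nestruev, \emph{Smooth Manifolds and Observables},
Graduate Texts in Mathematics 220, Springer.

\bibitem{Nui} J.~Nuiten,
\emph{Lie algebroids in derived differential topology},
Ph.D. thesis, Utrecht University, 2018.

\bibitem{Spi} D.~I.~Spivak, \emph{Derived smooth manifolds},
Duke Math. J. \textbf{153} (2010), 55--128.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Ste} P.~Steffens,
\emph{Derived $C^\infty$-geometry I: Foundations}, arXiv:2304.08671.

\bibitem{Tar} G.~Taroyan,
\emph{Equivalent models of derived stacks}, arXiv:2303.12699.

\bibitem{Wall} C.~T.~C.~Wall,
\emph{Finiteness conditions for CW-complexes},
Ann. of Math. \textbf{81} (1965), 56--69.

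\end{thebibliography}

\end{document}
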